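\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sn}[1]{|#1|_{\cF}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\title[A short proof for penalized empirical risk minimizers]
{A short proof of the rate of penalized empirical risk minimizers in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the upper bound of Ga\"iffas and Lecu\'e for
penalized empirical risk minimizers (PERM) over a space whose unit ball
has entropy of order $\delta^{-\beta}$, $0<\beta<2$. It covers an
arbitrary design law, subgaussian noise, every penalty exponent
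$\alpha>2\beta/(2+\beta)$, and both the empirical and the integrated
risk. Each function is approximated once by a point of a net, and the
remainder is absorbed, after a dilation, into the supremum being
estimated. This replaces the chaining argument. The only probabilistic
tool is a sum of exponential moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

This paper is about the estimation of a regression function $f_0$ by
penalized least squares. Suppose that $f_0$ lies in a space $\cF$ whose
unit ball has sup-norm entropy at most $D\delta^{-\beta}$, with
$0<\beta<2$. The main result of \citet[Theorem~2]{GL08} on rates of
convergence says that a suitably tuned PERM $\bar f$ satisfies
\[
  E\norm{\bar f-f_0}^2\le C\,(1+\sn{f_0}^\alpha)\,n^{-2/(2+\beta)}
\]
for the empirical norm and, under a boundedness condition, for the
$L^2$ norm of the design law. Their adaptive estimators over Besov and
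kernel spaces are built on this bound. Our aim is to prove it by a
simpler argument.

The original proof follows \citet{vdG90} and
\citet[Lemma~8.4 and Section~10.1]{vdG00}. A weighted empirical process
is controlled by chaining and by peeling in two norms. A case analysis
and two successive localizations then give the expected empirical risk.
The integrated risk takes another peeling and Bernstein's inequality.
Later approaches shorten the localization. \citet{MvdG15} use concavity
and Gaussian concentration for $\alpha=2$, and \citet{LM16} use
homogeneity for convex penalties. \citet{LRS15} subtract a quadratic
term from the process. In all three, a supremum remains to be bounded,
and getting this bound from an entropy assumption calls for chaining.
Both chaining and peeling are avoided by \citet{vdG07}, but in the
particular setting of $\ell_1$ penalties.

The difficulty is the following. If $v$ is a net point close to $g$,
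the noise term at $v$ is handled by a union bound, but the
Cauchy--Schwarz inequality is too crude for the noise term at the
remainder $u=g-v$. Our observation is that $u$ needs no further
approximation. We penalize the noise process with the power
$p=2\beta/(2+\beta)$ of the seminorm, whatever $\alpha$ is, and call $S$
its supremum. Then we test $S$ at a fixed multiple $tu$ of the
remainder. The noise term is multiplied by $t$, and the penalty only by
$t^p$, where $p<1$. This gives
\[
  S\le S/4+(\text{a supremum over the net points})+O(n^{-2/(2+\beta)}),
\]
and the theorem follows in a few lines.

Several ingredients are borrowed. Summing exponential moments over a
countable family weighted by complexity goes back to \citet{BC91}.
Covers whose precision and size vary with the function are used by
Barron and his coauthors, see \citet{KB16} and the references there.
The quadratic offset is the one of \citet{LRS15}. Absorbing a remainder
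into the left-hand side is the classical way to compute an operator norm
on a net \citep{V10}, and a related absorption appears in the
contraction principle of \citet{vH16}. What we have not found in the
literature is the dilation step with a penalty of degree $p<1$, and the
resulting proof. No outside result is used below.

\subsection{The model}

We observe independent copies $(X_i,Y_i)$, $1\le i\le n$, of a pair
$(X,Y)$ satisfying
\[
  Y=f_0(X)+\sigma\varepsilon .
\]
The law $P_X$ of $X$ is any probability measure on $[0,1]^d$. For some
$b_\varepsilon>0$, the noise satisfies
\begin{equation}
  \label{eq:subg}
  E[\exp(s\varepsilon)\mid X]\le\exp(b_\varepsilon^2s^2/2)
  \qquad\text{for all } s\in\mathbb R,
\end{equation}
as does the symmetric subgaussian noise of \citet{GL08}. We put
$b:=\sigma b_\varepsilon>0$. We write $E^n$ for the expectation over the
sample, and $P_n$, $E_n$ for probability and expectation given
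$X_1,\dots,X_n$. Besides the supremum norm $\norm{\cdot}_\infty$ on
$[0,1]^d$, we use
\[
  \norm{g}_n^2:=\frac1n\sum_{i=1}^n g(X_i)^2,
  \qquad
  \norm{g}^2:=\int g^2\,dP_X .
\]

\section{PERM under an entropy assumption}

\subsection{Definition of the estimator}

Let $\cF$ be a linear space of continuous functions on $[0,1]^d$, with a
seminorm $\sn{\cdot}$.

\begin{definition}[PERM]
Given $h,\alpha>0$, a PERM is a minimizer $\bar f$ over $\cF$ of
\[
  \frac1n\sum_{i=1}^n(Y_i-f(X_i))^2+h^2\sn{f}^\alpha .
\]
\end{definition}

As usual, $\bar f$ is assumed to exist and to be measurable. Approximate
minimizers are discussed after Theorem~\ref{thm:perm}.

\subsection{Some notation and a useful tool}

Let $H_\infty(\delta,B)$ be the logarithm of the least number of
sup-norm balls of radius $\delta$ needed to cover $B$, and let
$B_\cF(R):=\{f\in\cF:\sn f\le R\}$.

\begin{assumption}[$C_\beta$]
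There are $\beta\in(0,2)$ and $D>0$ such that
$H_\infty(\delta,B_\cF(1))\le D\delta^{-\beta}$ for all $\delta>0$.
\end{assumption}

By homogeneity, $H_\infty(\delta,B_\cF(R))\le D(R/\delta)^\beta$.
Throughout the paper,
\[
  p:=\frac{2\beta}{2+\beta}\in(0,1),
  \qquad \psi:=n^{-2/(2+\beta)},
  \qquad K:=4D+1 .
\]
Since $p<1$, we have $\sn{f\pm g}^p\le\sn f^p+\sn g^p$.

The entropy assumption enters only through the next lemma, which is a
union bound over nets. Its proof is in Section~\ref{sec:lemma}.

\begin{lemma}
\label{lem:net}
Assume $(C_\beta)$. Let $\tau>0$ and let $U(v)$, $v\in\cF$, be real
random variables with $E\exp(nU(v)/\tau)\le1$. There is a random
variable $M$ with $E\exp(nM/\tau)\le1$, hence $EM\le0$, such that every
$g\in\cF$ can be written $g=v+u$ with $v,u\in\cF$ and
\begin{equation}
  \label{eq:split}
  \norm u_\infty^2\le\psi w,\qquad
  \sn u^p\le2w,\qquad
  U(v)\le M+\tau K\psi w,
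\end{equation}
where $w:=1+\sn g^p$.
\end{lemma}

\subsection{About the supremum of the penalized process}

Fix the constants
\[
  t:=4^{1/(1-p)},\qquad A:=t+1+16b^2K,
\]
so that $t\ge4$ and $t^{p-1}=1/4$. For $g\in\cF$, define the noise term
and its penalty by
\[
  L(g):=\frac{2\sigma}{n}\sum_{i=1}^n\varepsilon_i g(X_i),
  \qquad
  J(g):=\frac12\norm g_n^2+A\psi\sn g^p,
\]
and let
\[
  S:=\sup_{g\in\cF}\{L(g)-J(g)\}.
\]
As a supremum of continuous functions of $(X_i,\varepsilon_i)_{i\le n}$,
the variable $S$ is measurable.

\begin{theorem}
\label{thm:sup}
Under $(C_\beta)$, for all $n\ge1$ and $x>0$,
\[
  E_nS\le\tfrac43A\psi
  \qquad\text{and}\qquad
  P_n\big[S>\tfrac43(A\psi+8b^2x/n)\big]\le e^{-x}.
\]
\end{theorem}

This statement takes the place of the weighted deviation inequality of
\citet[Theorem~1]{GL08}. The supremum runs over the whole space, so the
estimator does not have to be localized before it is applied.

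\subsection{Upper bound for the PERM}

We can now state Theorem~2 of \citet{GL08}, here for every sample size.

\begin{theorem}
\label{thm:perm}
Assume $(C_\beta)$ and $f_0\in\cF$. Let $\bar f$ be a PERM with
$h=an^{-1/(2+\beta)}$, where $a>0$, and with $\alpha>2\beta/(2+\beta)$.
Then, for all $n\ge1$,
\begin{equation}
  \label{eq:emp}
  E_n\norm{\bar f-f_0}_n^2\le C_1(1+\sn{f_0}^\alpha)\,n^{-2/(2+\beta)},
\end{equation}
where $C_1$ depends only on $a$, $\alpha$, $b$ and the constants
$\beta,D$ of $(C_\beta)$. Moreover, for every $Q>0$,
\begin{equation}
  \label{eq:int}
  E^n\int\min\{(\bar f-f_0)^2,Q^2\}\,dP_X
  \le C_2(1+\sn{f_0}^\alpha)\,n^{-2/(2+\beta)},
\end{equation}
with $C_2:=(16+4KQ^2)(1+C_1/2)$. In particular, if
$\norm{\bar f-f_0}_\infty\le Q$ almost surely, then
\[
  E^n\norm{\bar f-f_0}^2\le C_2(1+\sn{f_0}^\alpha)\,n^{-2/(2+\beta)} .
\]
\end{theorem}

\begin{remark}
Suppose that $\norm{f_0}_\infty\le Q/2$, and let $\tilde f$ be $\bar f$
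clipped to $[-Q/2,Q/2]$. Then
$(\tilde f-f_0)^2\le\min\{(\bar f-f_0)^2,Q^2\}$ pointwise. So
\eqref{eq:int} also bounds the risk of the truncated PERM, with no
condition on $\bar f$.
\end{remark}

\begin{remark}
The proof compares the criterion at $\bar f$ with its value at $f_0$
only. It therefore applies to a minimizer over any subset of $\cF$
containing $f_0$. For a minimizer up to an error $1/n\le\psi$, it
suffices to add $2$ to $C_1$.
\end{remark}

\begin{remark}
The entropy bound is still needed at all small scales, because the nets
of Lemma~\ref{lem:net} become finer, relative to the ball they cover, as
this ball grows. The gain is that one index does the work of the levels
of the chain and of both peelings, and that no increments between nets
have to be controlled. In exchange, we use that $\cF$ is linear and that
$\sn{\cdot}$ is subadditive, which chaining does not require. Both
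properties are part of the setting of the theorem.
\end{remark}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
We work conditionally on the design. Taking $g=0$ shows that $S\ge0$.
Since $L(g)\le\frac12\norm g_n^2+2\sigma^2n^{-1}\sum_i\varepsilon_i^2$,
we also have $S<\infty$.

Let $U(v):=L(v)-\frac14\norm v_n^2$ and $\tau:=8b^2$. By \eqref{eq:subg}
and independence,
\[
  E_n\exp(nL(v)/\tau)\le\exp(2b^2n\norm v_n^2/\tau^2)
  =\exp\big(n\norm v_n^2/(4\tau)\big),
\]
so Lemma~\ref{lem:net} applies under $P_n$. Take $g\in\cF$ and write
$g=v+u$ as in \eqref{eq:split}. For the net point, the inequality
$\norm v_n^2\le2\norm g_n^2+2\psi w$ gives
\begin{equation}
  \label{eq:v}
  L(v)=U(v)+\tfrac14\norm v_n^2
  \le M+\tfrac12\norm g_n^2+\frac{1+16b^2K}{2}\,\psi w .
\end{equation}
For the remainder, we use the definition of $S$ at the point $tu\in\cF$:
\begin{equation}
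  \label{eq:u}
  L(u)\le\frac{S+J(tu)}{t}
  =\frac St+\frac t2\norm u_n^2+\frac A4\psi\sn u^p
  \le\frac S4+\frac{t+A}{2}\,\psi w .
\end{equation}
By the choice of $A$, the coefficients of $\psi w$ in \eqref{eq:v} and
\eqref{eq:u} add up to $A$. As $w=1+\sn g^p$, the sum of the two
inequalities reads
\[
  L(g)\le J(g)+S/4+M+A\psi .
\]
Taking the supremum over $g$ and using $S<\infty$, we get
$S\le\frac43(M+A\psi)$. It remains to note that $E_nM\le0$ and that
$P_n[M>\tau x/n]\le e^{-x}$ by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $\bar g:=\bar f-f_0$ and recall that $h^2=a^2\psi$. Since
$\alpha>p$, the constant
\[
  \kappa:=\sup_{y\ge0}\,(2Ay^p-a^2y^\alpha)
\]
is finite. Comparing the criterion at $\bar f$ and at $f_0$ gives
\[
  \norm{\bar g}_n^2\le L(\bar g)+a^2\psi(\sn{f_0}^\alpha-\sn{\bar f}^\alpha).
\]
Add $2A\psi\sn{\bar g}^p$ to both sides, so that the left side becomes
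$2J(\bar g)$. On the right, use $L(\bar g)\le S+J(\bar g)$ and
$\sn{\bar g}^p\le\sn{\bar f}^p+\sn{f_0}^p$. We obtain
\begin{align*}
  J(\bar g)
  &\le S+\psi\,(2A\sn{\bar f}^p-a^2\sn{\bar f}^\alpha)
        +\psi\,(2A\sn{f_0}^p+a^2\sn{f_0}^\alpha)\\
  &\le S+2\psi\,(\kappa+a^2\sn{f_0}^\alpha).
\end{align*}
With $C_1:=\frac83A+4\kappa+4a^2$, Theorem~\ref{thm:sup} yields
\begin{equation}
  \label{eq:J}
  E_nJ(\bar g)\le\tfrac12C_1(1+\sn{f_0}^\alpha)\,\psi .
\end{equation}
This proves \eqref{eq:emp}, because $\norm{\bar g}_n^2\le2J(\bar g)$.

For the integrated risk, put $N(g)^2:=\int\min\{g^2,Q^2\}\,dP_X$. We
have $e^{-y}\le1-\min\{y,1\}/2$ for $y\ge0$. Hence, for $v\in\cF$,
\[
  E\exp(-v(X)^2/Q^2)\le1-\frac{N(v)^2}{2Q^2}
  \le\exp\Big(-\frac{N(v)^2}{2Q^2}\Big).
\]
By independence of the $X_i$, Lemma~\ref{lem:net} applies to
$U(v):=N(v)^2-2\norm v_n^2$ with $\tau:=2Q^2$. Call $M'$ the random
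variable it provides, and write $g=v+u$ as in \eqref{eq:split}. Clipping
is $1$-Lipschitz, so $N(g)\le N(v)+\norm u_\infty$. Therefore
\begin{align*}
  N(g)^2&\le2N(v)^2+2\psi w\\
  &\le2M'+4\norm v_n^2+(2+4KQ^2)\,\psi w\\
  &\le2M'+8\norm g_n^2+(10+4KQ^2)\,\psi w\\
  &\le2M'+(16+4KQ^2)(J(g)+\psi),
\end{align*}
where the last line uses $A\ge1$. This holds for all $g\in\cF$
simultaneously, in particular for $\bar g$. Taking expectations, and
using $E^nM'\le0$ and \eqref{eq:J}, gives \eqref{eq:int}.
\end{proof}

\section{Proof of the lemma}
\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
For each integer $k\ge1$, let $V_k$ be a maximal subset of
$B_\cF(k^{1/p})$ whose points are at mutual sup-norm distance greater
than $\sqrt{k\psi}$. A ball of radius $\sqrt{k\psi}/2$ contains at most
one of these points. Since $1/p-1/2=1/\beta$ and
$\psi^{-\beta/2}=n\psi$, Assumption $(C_\beta)$ gives
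\[
  \log\#V_k\le D\Big(\frac{2k^{1/p}}{\sqrt{k\psi}}\Big)^\beta
  =2^\beta Dkn\psi\le(K-1)kn\psi .
\]
Define
\[
  M:=\sup_{k\ge1}\,\max_{v\in V_k}\,\{U(v)-\tau Kk\psi\}.
\]
Bounding the supremum by a sum and using $n\psi\ge1$, we get
\[
  E\exp(nM/\tau)\le\sum_{k\ge1}\#V_k\,e^{-Kkn\psi}
  \le\sum_{k\ge1}e^{-k}<1 .
\]
Jensen's inequality then gives $EM\le0$.

Now let $g\in\cF$ and $k:=\lfloor w\rfloor$, so that $\sn g^p<k\le w$.
By maximality of $V_k$, there is $v\in V_k$ with
$\norm{g-v}_\infty^2\le k\psi$. Moreover,
$\sn{g-v}^p\le\sn g^p+\sn v^p\le2k$, and $U(v)\le M+\tau Kk\psi$ by the
definition of $M$. As $k\le w$, this is \eqref{eq:split} with $u:=g-v$.
\end{proof}

\end{document}
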